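\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inte}{int}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The cross under nonlocal curvature flows]{A short proof of fattening and nonfattening\\ of the cross under nonlocal curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
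Cesaroni, Dipierro, Novaga and Valdinoci proved that the planar cross, moving by nonlocal curvature, fattens at once if the interaction kernel is strong near the origin, and stays at rest if the kernel is weak. We give short proofs of both statements. The curvature estimates follow from a single exact formula, valid for every subset of the cross. The barriers are two-valued functions, which we check directly against the definition of viscosity solution. In the fattening theorem, the argument also removes one hypothesis and gives a larger fattened region, for all positive times.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the evolution of a planar cross by nonlocal curvature. The cross is the standard example of fattening, that is, of an interface which acquires interior points and so has no unique geometric evolution. For the classical curvature flow, this example goes back to Evans and Spruck~\cite{ES}, and conditions that exclude fattening can be found in~\cite{BSS}.

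The level set theory of nonlocal curvature flows is due to Imbert~\cite{I} and, in a more general framework, to Chambolle, Morini and Ponsiglione~\cite{CMP}. Within this theory, Cesaroni, Dipierro, Novaga and Valdinoci~\cite{CDNV} discovered that the behavior of the cross depends on the kernel: strong interactions make it fatten, while weak interactions leave it still. See~\cite{D} for a survey and~\cite{CN} for later use of their methods. Our purpose is to give a simpler proof of this central result of~\cite{CDNV}, namely of Theorems~1.5 and~1.7 there (we use the numbering of the arXiv version). The other initial sets studied in~\cite{CDNV} are not considered here.
\medskip

The setting is as follows. Throughout the paper, $K:\R^2\setminus\{0\}\to[0,+\infty)$ is a kernel with
\begin{equation}\label{kernel}
K(x)=K_0(|x|)\qquad\text{and}\qquad \min\{1,|x|\}\,K(x)\in L^1(\R^2).
\end{equation}
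For $p\in\R^2$, $\eps>0$ and a measurable set $E\subseteq\R^2$, let
\begin{equation}\label{mu}
\mu(E)=\mu_{p,\eps}(E):=\int_{E\setminus B_\eps(p)}K(y-p)\,dy
\qquad\text{and}\qquad
H^\eps_E(p):=\mu(\R^2\setminus E)-\mu(E).
\end{equation}
The measure $\mu$ is finite, and it is invariant under every isometry that fixes $p$. The $K$-curvature of $E$ at $p\in\partial E$ is
\[
H^K_E(p):=\lim_{\eps\searrow0}H^\eps_E(p),
\]
and the limit exists if $E$ is smooth near $p$. Motion with outer normal velocity $-H^K$ is described by the level set equation
\begin{equation}\label{levelset}
\partial_t u(x,t)+|Du(x,t)|\,H^K_{\{u(\cdot,t)\ge u(x,t)\}}(x)=0.
\end{equation}
For a closed set $E$, let $u$ be the viscosity solution of~\eqref{levelset} whose initial datum is a bounded Lipschitz function, positive in $\inte E$, zero on $\partial E$ and negative outside $E$. The sets
\[
E^+(t):=\{u(\cdot,t)\ge0\},\qquad E^-(t):=\{u(\cdot,t)>0\},\qquad \Sigma_E(t):=\{u(\cdot,t)=0\}
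\]
depend only on $E$, see Appendix~\ref{app}.

\begin{definition}
The set $E$ \emph{fattens} at time $t>0$ if $\inte\Sigma_E(t)\ne\varnothing$.
\end{definition}

\subsection{Evolution of the cross}
We take the arms of the cross as coordinate axes, so that
\[
\C:=\{x\in\R^2 \text{ s.t. } x_1x_2\ge0\}.
\]
All our curvature estimates come from the next formula.

\begin{proposition}\label{formula}
Let $p=(p_1,p_2)$ with $p_1,p_2\ge0$, and let $R_p:=(0,2p_1)\times(0,2p_2)$, a possibly empty rectangle centered at $p$. Then, for every measurable $A\subseteq\C$ and every $\eps>0$,
\begin{equation}\label{identity}
H^\eps_A(p)=2\mu(\C\setminus A)-\mu(R_p).
\end{equation}
\end{proposition}

As in~\cite{CDNV}, the strength of the kernel at scale $r>0$ is measured by
\[
\Psi(r):=\int_{B_{r/4}(7r/4,0)}K(x)\,dx.
\]

\begin{theorem}\label{fat}
Assume~\eqref{kernel} and
\begin{equation}\label{strong}
\int_0^1\frac{d\tau}{\Psi(\tau)}<+\infty.
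\end{equation}
Let $\Lambda(r):=\int_0^r d\tau/\Psi(\tau)$ for $r\in[0,1]$. Define $r(t)$ by $\Lambda(r(t))=t$ for $0\le t\le\Lambda(1)$, and by $r(t):=1$ for $t>\Lambda(1)$. Then, for every $t>0$,
\[
B_{r(t)}\subseteq\big\{x\in\R^2\text{ s.t. }|x_1|+|x_2|\le\sqrt2\,r(2t)\big\}\subseteq\Sigma_\C(t).
\]
\end{theorem}

This contains \cite[Theorem~1.5]{CDNV}, where $B_{r(t)}\subseteq\Sigma_\C(t)$ is obtained for small $t$ under the additional hypothesis that
\begin{equation}\label{extra}
\inf_{p\in B_{3\sqrt2\,r}}\int_{B_{r/4}(3r/4,0)-p}K(x)\,dx>0\qquad\text{for all small }r>0.
\end{equation}
The result for weak kernels is \cite[Theorem~1.7]{CDNV}, which reads as follows.

\begin{theorem}\label{nofat}
Assume~\eqref{kernel}. Let $K_0\le K_1$, where $K_1$ is nonincreasing and satisfies
\begin{equation}\label{weak}
\Phi(r):=\int_{[-r,r]\times\R}K_1(|x|)\,dx<+\infty\quad\text{for all }r>0,
\qquad
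\int_0^1\frac{d\tau}{\Phi(\tau)}=+\infty.
\end{equation}
Then $\C^+(t)=\C$, $\C^-(t)=\inte\C$ and $\Sigma_\C(t)=\partial\C$ for every $t>0$.
\end{theorem}

\begin{remark}
Theorem~\ref{fat} covers the fractional kernels $|x|^{-2-s}$ with $s\in(0,1)$, for which $r(t)$ is a multiple of $t^{1/(1+s)}$ when $t$ is small. For $K(x)=|x|^{-\alpha}\exp(-|x|)$, Theorem~\ref{fat} applies if $1<\alpha<3$ and Theorem~\ref{nofat} applies if $0\le\alpha\le1$. Compare \cite[Remarks~1.6 and~1.8]{CDNV}.
\end{remark}

\subsection{A remark on the earlier proof}
The only earlier proof that we know is that of~\cite{CDNV}. From it we keep the two families of moving sets (perturbed crosses and boxes), the differential equations that drive them (up to constants), the triangle that produces $\Psi$, and the idea of cancelling interactions by reflection. Two steps are different.

First, the curvature of the perturbed cross is estimated in \cite[Lemma~3.1]{CDNV} by cutting the plane into ten regions and matching them through reflections in three lines, and the boxes need a separate decomposition. Formula~\eqref{identity} replaces both arguments. It holds because $\chi_\C-\chi_{\R^2\setminus\C}$ is a product of two functions of one variable.

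Second, the moving sets are compared with the level set flow in~\cite{CDNV} through a theory of strict geometric barriers, with corners and unbounded boundaries (Corollary~A.8, Proposition~A.10 and Corollary~A.11 there). This calls for continuity of the curvature, estimates on parallel sets, and strict inequalities, which are the reason for~\eqref{extra}. We need none of these, because we test the characteristic functions of the moving sets directly. Corners then require no separate discussion, and the barrier for Theorem~\ref{fat} can start from the cross itself, with no approximation. Using characteristic functions as semicontinuous sub- and supersolutions is a classical idea, see~\cite{BSS}.

The only result quoted in our proofs is the well-posedness of~\eqref{levelset}, stated as Theorem~\ref{comparison}. It is what makes the flow well defined, and it is quoted in~\cite{CDNV} as well.
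\medskip

Section~\ref{secformula} contains the proof of Proposition~\ref{formula}. Theorems~\ref{fat} and~\ref{nofat} are proved in Sections~\ref{secfat} and~\ref{secnofat}, which are independent of each other. Appendix~\ref{app} records the definition of viscosity solution and the well-posedness theorem.

\subsubsection*{Notation}
We write $B_r(x)$ for the open ball of center $x$ and radius $r$, and $B_r:=B_r(0)$. From now on $u$ is the solution of~\eqref{levelset} with initial datum
\[
u_0(x):=\sgn(x_1x_2)\,\min\{|x_1|,|x_2|,1\},
\]
the truncated signed distance from $\partial\C$. The curvature is invariant under reflections and changes sign when a set is replaced by its complement. Hence, as observed in \cite[Remark~1.3]{CDNV}, uniqueness gives
\begin{equation}\label{odd}
u(-x_1,x_2,t)=-u(x_1,x_2,t).
\end{equation}

\section{$K$-curvature of subsets of the cross and proof of Proposition~\ref{formula}}\label{secformula}

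\begin{proof}[Proof of Proposition~\ref{formula}]
The measure $\mu$ is invariant under each of the two reflections $y_i\mapsto 2p_i-y_i$, and
\[
\frac{\sgn(y_i)+\sgn(2p_i-y_i)}2=\chi_{(0,2p_i)}(y_i)\qquad\text{for a.e. }y_i\in\R.
\]
Averaging over the first reflection and then over the second, we get
\[
-H^\eps_\C(p)=\int_{\R^2}\sgn(y_1)\sgn(y_2)\,d\mu(y)
=\int_{\R^2}\chi_{(0,2p_1)}(y_1)\,\chi_{(0,2p_2)}(y_2)\,d\mu(y)=\mu(R_p).
\]
Since $H^\eps_A(p)=H^\eps_\C(p)+2\mu(\C\setminus A)$ by~\eqref{mu}, this proves~\eqref{identity}.
\end{proof}

\section{The truncated cross, strong interaction kernels and proof of Theorem~\ref{fat}}\label{secfat}

Let $e:=(1,1)/\sqrt2$. For $r\ge0$ we cut off the two tips of the cross and consider the open set
\[
\U_r:=\{x\in\R^2\text{ s.t. }x_1x_2>0\text{ and }|x\cdot e|>r\},
\]
see Figure~\ref{fig}. Equivalently, $\U_r$ is $\inte\C$ with the square $\{|x_1|+|x_2|\le\sqrt2\,r\}$ removed. Up to a rotation, it is the complement of the perturbed cross of~\cite{CDNV}.

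\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\fill[gray!25] (2,0)--(3.6,0)--(3.6,2.8)--(0,2.8)--(0,2)--cycle;
\fill[gray!25] (-2,0)--(-3.6,0)--(-3.6,-2.8)--(0,-2.8)--(0,-2)--cycle;
\draw (-3.6,0)--(3.6,0) (0,-2.8)--(0,2.8) (2,0)--(0,2) (-2,0)--(0,-2);
\draw[dashed,thick] (0,0) rectangle (2.6,1.4);
\fill (1.3,.7) circle (1.8pt);
\node at (1.5,.95) {$p$};
\node at (3,1) {$R_p$};
\draw (-.724,-.724) circle (.354);
\node at (-.25,-1.35) {$T$};
\node at (1.8,2.2) {$\U_r$};
\node at (-2.2,-1.8) {$\U_r$};
\end{tikzpicture}
\caption{\em The set $\U_r$ (shaded), the rectangle $R_p$, and the triangle $T$ with a ball of radius $r/4$ inside it.}
\label{fig}
\end{figure}

\begin{lemma}\label{lower}
Let $0<\eps<r$, let $p\in\partial\U_r$ and let $A\subseteq\U_r$ be measurable. Then $H^\eps_A(p)\ge0$. If $|p\cdot e|=r$, then $H^\eps_A(p)\ge2\Psi(r)$.
\end{lemma}

\begin{proof}
By the symmetry $x\mapsto-x$ we may assume that $p_1,p_2\ge0$. The set $R_p\cap\U_r$ is convex and does not contain $p$, so its reflection through $p$ lies in $R_p\setminus\U_r$. Hence $2\mu(R_p\setminus\U_r)\ge\mu(R_p)$. Let
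\[
T:=\{y\in\R^2\text{ s.t. }y_1\le0,\ y_2\le0\text{ and }y\cdot e\ge-r\}.
\]
The sets $T$ and $R_p\setminus\U_r$ are disjoint and contained in $\C\setminus A$, so~\eqref{identity} gives
\[
H^\eps_A(p)\ge2\mu(T)\ge0.
\]

Suppose now that $p\cdot e=r$, so that $|p-re|\le r$. Define $d>0$ by $(r+d)^2+|p-re|^2=(7r/4)^2$. Then the point $-de$ is at distance $7r/4$ from $p$, and
\[
\frac{\sqrt2}4\,r<\frac{\sqrt{33}-4}4\,r\le d\le\frac34\,r.
\]
The distances from $-de\in T$ to the sides of $T$ are $d/\sqrt2$, $d/\sqrt2$ and $r-d$, all at least $r/4$. Thus $\mu(T)\ge\mu(B_{r/4}(-de))=\Psi(r)$, because $K$ is radial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fat}]
Let $\rho(t):=r(2t)$. This function is continuous, vanishes at $t=0$ and is positive afterwards. By~\eqref{kernel}, $\Psi$ is finite and continuous on $(0,+\infty)$, so $\Lambda$ has left derivative $1/\Psi\in(0,+\infty]$ at every point of $(0,1]$. Therefore $\rho$ has a left derivative $\dot\rho(t)$ at every $t>0$, and
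\[
0\le\dot\rho(t)\le2\Psi(\rho(t)).
\]
We claim that the lower semicontinuous function
\[
v(x,t):=\chi_{\U_{\rho(t)}}(x)
\]
is a supersolution of~\eqref{levelset}. Let $\phi\le v$ be smooth, with equality at $(p,t)$, where $t>0$. All derivatives of $\phi$ are taken at this point.

If $|p\cdot e|\ne\rho(t)$, then $v(p,\cdot)$ is constant near $t$, and so
\begin{equation}\label{still}
\partial_t\phi=0.
\end{equation}
If $p\cdot e=\pm\rho(t)$, let $\gamma(s):=p\pm(\rho(s)-\rho(t))e$. Then $v(\gamma(s),s)=0$ for all $s$, so $\phi(\gamma(s),s)$ is maximal at $s=t$. Its left derivative there is nonnegative, which gives
\begin{equation}\label{moving}
\partial_t\phi\ge-\dot\rho(t)\,|D\phi|\ge-2\Psi(\rho(t))\,|D\phi|.
\end{equation}

When $D\phi=0$, both cases yield $\partial_t\phi\ge0$, as required. When $D\phi\ne0$, the function $v(\cdot,t)$ is not constant near $p$. Hence $p\in\partial\U_{\rho(t)}$ and $\phi(p,t)=0$, and the set $A:=\{\phi(\cdot,t)>0\}$ is contained in $\U_{\rho(t)}$. Letting $\eps\searrow0$ in Lemma~\ref{lower} and using~\eqref{still} or~\eqref{moving}, we obtain
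\[
\partial_t\phi+|D\phi|\,H^K_A(p)\ge0.
\]
This proves the claim.

Since $u_0\le\chi_{\inte\C}=v(\cdot,0)$, Theorem~\ref{comparison} gives $u\le v$. In particular, $u(\cdot,t)\le0$ on the square $\{|x_1|+|x_2|\le\sqrt2\,\rho(t)\}$. By~\eqref{odd}, $u(\cdot,t)$ vanishes on this square, which contains $B_{\rho(t)}\supseteq B_{r(t)}$.
\end{proof}

\section{Receding quadrants, weak interaction kernels and proof of Theorem~\ref{nofat}}\label{secnofat}

In this section $K_1$ and $\Phi$ are as in Theorem~\ref{nofat}. We have
\begin{equation}\label{marginal}
\Phi(r)=\int_{-r}^r k(\tau)\,d\tau,\qquad\text{where}\quad k(\tau):=\int_\R K_1\big(\sqrt{\tau^2+\sigma^2}\big)\,d\sigma
\end{equation}
is a nonincreasing function of $|\tau|$. For $r>0$ we use the closed boxes of~\cite{CDNV},
\[
\N_r:=[r,+\infty)^2\cup(-\infty,-r]^2\subseteq\C.
\]

\begin{lemma}\label{upper}
If $p\in\N_r$ and $A\supseteq\N_r$ is measurable, then $H^\eps_A(p)\le4\Phi(r)$ for every $\eps>0$.
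\end{lemma}

\begin{proof}
By symmetry we may assume that $p_1,p_2\ge r$. From~\eqref{mu} and~\eqref{identity},
\[
H^\eps_A(p)\le H^\eps_{\N_r}(p)\le2\mu(\C\setminus\N_r).
\]
The set $\C\setminus\N_r$ is covered by the two strips $\{|y_i|<r\}$. By the monotonicity of $k$, each of them has measure
\[
\mu(\{|y_i|<r\})\le\int_{-r-p_i}^{r-p_i}k(\tau)\,d\tau\le\Phi(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nofat}]
By~\eqref{marginal}, $\Phi$ is continuous and grows at most linearly. So, for $\delta\in(0,1)$, the problem
\[
\dot\rho=4\Phi(\rho),\qquad\rho(0)=\delta
\]
has a solution $\rho=\rho_\delta$ on $[0,+\infty)$. Either $\Phi\equiv0$ and $\rho_\delta\equiv\delta$, or $\Phi>0$ on $(0,+\infty)$ and $\int_\delta^{\rho_\delta(t)}d\tau/\Phi(\tau)=4t$. In view of~\eqref{weak}, in both cases
\begin{equation}\label{osgood}
\lim_{\delta\searrow0}\rho_\delta(t)=0\qquad\text{for every }t>0.
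\end{equation}
We claim that the upper semicontinuous function
\[
w(x,t):=\begin{cases}\delta&\text{if }x\in\N_{\rho(t)},\\-1&\text{otherwise}\end{cases}
\]
is a subsolution of~\eqref{levelset}. Let $\phi\ge w$ be smooth, with equality at $(p,t)$, where $t>0$. If $p\notin\N_{\rho(t)}$, then $w$ is constant near $(p,t)$, so $\partial_t\phi$ and $D\phi$ vanish at $(p,t)$ and there is nothing to check.

Otherwise we may assume, by symmetry, that $p_1,p_2\ge\rho(t)$. Then
\[
\phi\big(p+z+(\rho(s)-\rho(t))(1,1),\,s\big)\ge\delta=\phi(p,t)\qquad\text{for all }z\in[0,+\infty)^2\text{ and }s>0.
\]
Differentiating at $z=0$ and $s=t$, we find that $\partial_1\phi\ge0$, $\partial_2\phi\ge0$ and
\[
\partial_t\phi=-\dot\rho(t)\,(\partial_1\phi+\partial_2\phi)\le-4\Phi(\rho(t))\,|D\phi|.
\]
If $D\phi=0$, this is the required inequality. If $D\phi\ne0$, we apply Lemma~\ref{upper} to $A:=\{\phi(\cdot,t)\ge\delta\}\supseteq\N_{\rho(t)}$ and get $\partial_t\phi+|D\phi|\,H^K_A(p)\le0$. This proves the claim.

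Since $w(\cdot,0)\le u_0$, Theorem~\ref{comparison} gives $u(\cdot,t)\ge\delta>0$ on $\N_{\rho_\delta(t)}$. By~\eqref{osgood}, these sets cover $\inte\C$ as $\delta$ varies, so $u(\cdot,t)>0$ in $\inte\C$. By~\eqref{odd}, $u(\cdot,t)<0$ outside $\C$, and by continuity $u(\cdot,t)=0$ on $\partial\C$.
\end{proof}

\appendix

\section{Viscosity solutions}\label{app}

We use the notion of solution of \cite[Definition~1]{I}, which is also the one adopted in \cite[Definition~A.3]{CDNV}.

\begin{definition}
An upper semicontinuous function $w:\R^2\times[0,+\infty)\to\R$ is a \emph{subsolution} of~\eqref{levelset} if, whenever $\phi\ge w$ is smooth and $\phi(p,t)=w(p,t)$ with $t>0$,
\[
\partial_t\phi(p,t)+|D\phi(p,t)|\,H^K_{\{\phi(\cdot,t)\ge\phi(p,t)\}}(p)\le0.
\]
A lower semicontinuous function $v$ is a \emph{supersolution} if, whenever $\phi\le v$ is smooth and $\phi(p,t)=v(p,t)$ with $t>0$,
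\[
\partial_t\phi(p,t)+|D\phi(p,t)|\,H^K_{\{\phi(\cdot,t)>\phi(p,t)\}}(p)\ge0.
\]
In both inequalities the second term is read as $0$ when $D\phi(p,t)=0$. A \emph{solution} is a continuous function with both properties.
\end{definition}

The next statement collects Theorems~2 and~3 and the consistency result in Section~4 of~\cite{I}. It is quoted for the kernels~\eqref{kernel} in \cite[Theorem~A.5 and Remark~A.6]{CDNV}.

\begin{theorem}[Imbert]\label{comparison}
Assume~\eqref{kernel}, and let $g:\R^2\to\R$ be bounded and Lipschitz.
\begin{itemize}
\item[i)] If $w$ is a bounded subsolution, $v$ is a bounded supersolution and $w(\cdot,0)\le g\le v(\cdot,0)$, then $w\le v$ in $\R^2\times[0,+\infty)$.
\item[ii)] Equation~\eqref{levelset} has exactly one bounded solution with initial datum $g$. The sets where this solution is positive, zero and negative depend only on the corresponding sets for $g$.
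\end{itemize}
\end{theorem}

In the notation of~\cite{I}, equation~\eqref{levelset} has unit mobility, no driving force, and measure $\nu(dz)=2K(z)\,dz$. The conditions imposed there on $\nu$ follow from~\eqref{kernel} by dominated convergence. Indeed, for $r,\delta\in(0,1]$ and $|\omega|=1$, integration in polar coordinates gives
\[
\delta\,\nu(\R^2\setminus B_\delta)\le\int_{\R^2}\min\{\delta,|z|\}\,d\nu,
\qquad
r\,\nu\big(\{z\in B_\delta\text{ s.t. }r|z\cdot\omega|\le|z|^2\}\big)\le\int_{B_\delta}\min\{r,|z|\}\,d\nu.
\]

\end{document}
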